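# Renormalised solutions of reaction–diffusion systems for all diffusion exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu_i-d_i\Delta u_i^{m_i}=f_i(u)$ with quasi-positive reactions that satisfy an entropy inequality but no growth condition. Global renormalised solutions were known to exist when all $m_i<2$. We construct them for arbitrary $m_i>0$ and prove weak–strong uniqueness. For complex balanced networks without boundary equilibria we prove convergence to equilibrium for all $m_i>0$. The convergence is exponential if all $m_i>(d-2)_+/d$, or if the data lie in $L^p$ with $p>d/2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain, with measure normalised so that $|\Omega|=1$. Write $Q_T=\Omega\times(0,T)$, $\bar g=\int_\Omega g$ and $\mathbb R_+=[0,\infty)$. For $d_i,m_i>0$, $i=1,\dots,I$, consider
$$
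\partial_tu_i-d_i\Delta u_i^{m_i}=f_i(u),\qquad \partial_\nu u_i^{m_i}|_{\partial\Omega}=0,\qquad u(0)=u_0. \tag{1}
$$
We make the assumptions of [FFKT], writing $v_i^*$ for their $e^{-\mu_i}$.

- **(F1)** $f:\mathbb R_+^I\to\mathbb R^I$ is locally Lipschitz.
- **(F2)** $f_i(v)\ge0$ whenever $v_i=0$.
- **(F3)** For some $v^*\in(0,\infty)^I$ and $C_0\ge0$ we have $\Gamma\ge-C_0(1+h)$ on $(0,\infty)^I$, where
$$
h(v)=\sum_i\Big(v_i\log\frac{v_i}{v_i^*}-v_i+v_i^*\Big),\qquad \Gamma(v)=-\sum_if_i(v)\log\frac{v_i}{v_i^*}.
$$

At $v_i=0$, the $i$-th term of $\Gamma$ is defined as $+\infty$ if $f_i(v)>0$ and as $0$ otherwise. Since $f_i(v)\ge-Cv_i$ locally, $\Gamma$ is lower semicontinuous. Approximating $v$ by $v+\varepsilon(1,\dots,1)$ shows that (F3) persists on the boundary.

### Previous results

Fischer constructed renormalised solutions for linear diffusion [F15] and proved weak–strong uniqueness [F17]. To my knowledge, the best results for (1) under (F1)–(F3) are those of Fellner, Fischer, Kniely and Tang [FFKT]:

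- Renormalised solutions exist if all $m_i<2$.
- Weak solutions exist if $|f(v)|\le C(1+|v|^\mu)$, all $m_i\ge\max\{\mu-1,1\}$, and $h(u_0)\in L^2$. This builds on [LP, FLT].
- For complex balanced networks without boundary equilibria, these solutions converge exponentially to equilibrium if all $m_i>(d-2)_+/d$.

They ask whether the restriction $m_i<2$ is technical or has a deeper reason. They list as open the existence of any kind of solution for $2\le m_i<\mu-1$, and convergence to equilibrium for $m_i\le(d-2)_+/d$.

Lankeit and Winkler [LW] construct generalised solutions under mass control, with a growth restriction on cross-absorptive terms. Fischer's theory has also been extended to cross-diffusion, energy–reaction–diffusion and interface problems [CJ, H, HT]. The 2026 paper [HT] refers to [FFKT] for porous medium diffusion.

### Renormalised solutions

Put
$$
a_i(s)=d_im_is^{m_i-1},\quad p_i(s)=\sqrt{s\,a_i(s)},\quad r_i(s)=\sqrt{s/a_i(s)},\quad Z_i=2\sqrt{d_i/m_i}\,\nabla u_i^{m_i/2}.
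$$
Formally, $d_i\nabla u_i^{m_i}=p_i(u_i)Z_i$ and $\nabla u_i=r_i(u_i)Z_i$. For a function $\xi(v)$, define the $v$-dependent forms
$$
P[\xi]z=\sum_jp_j(v_j)\partial_j\xi\,z_j,\qquad R[\xi]z=\sum_jr_j(v_j)\partial_j\xi\,z_j,
$$
$$
B[\xi](z,z')=\sum_{j,k}p_j(v_j)r_k(v_k)\,\partial_j\partial_k\xi\;z_j\cdot z_k'.
$$
A coefficient carrying the index $j$ is set to zero where $v_j=0$. Inequalities such as $B[\xi]\ge-\delta$ are meant for quadratic forms, and it suffices to check them for scalar $z_j$. Note that $B[h](z,z)=|z|^2$ on $(0,\infty)^I$.

Call $\xi\in C^2(\mathbb R_+^I)$ *admissible* if $D\xi$ has compact support and the coefficients of $B[\xi]$ are bounded.

**Definition.** A function $u\ge0$ is a *renormalised solution* of (1) if the following hold.

- **(R1)** $u_i\in L^\infty(0,T;L^1)$ and $u_i^{m_i/2}\in L^2(0,T;H^1)$ for all $T$.
- **(R2)** For all admissible $\xi$, all Lipschitz $\varphi$ and a.e. $T$, with $u(0)=u_0$,
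$$
\int_\Omega\xi(u)\varphi\Big|_0^T+\iint_{Q_T}\Big(\varphi B[\xi](u)(Z,Z)+P[\xi](u)Z\cdot\nabla\varphi\Big)=\iint_{Q_T}\Big(\xi(u)\partial_t\varphi+\varphi\,D\xi(u)\cdot f(u)\Big). \tag{2}
$$
- **(R3)** $f_i(u)=0$ a.e. on $\{u_i=0\}$.

If all $m_i\le2$, every $C^2$ function with compactly supported derivative is admissible. So in the range of [FFKT], our solutions are solutions in their sense.

For larger exponents $\nabla u_k$ need not be in $L^2$, as Barenblatt solutions with $m_k\ge3$ show. Admissibility only asks that the quadratic terms in (2) be controlled by $|Z|^2$. It holds, for example, for $\xi=\Phi(v_1^{n_1},\dots,v_I^{n_I})$ with $\Phi\in C_c^\infty$ and integers $n_j\ge m_j/2$. Condition (R3) records the equation on the vacuum set. Bounded renormalised solutions are weak solutions (see the end of Section 4).

### New results

**Theorem 1 (existence).** *Let $m_1,\dots,m_I>0$ be arbitrary, assume (F1)–(F3), and let $u_0\ge0$ with $h(u_0)\in L^1$. Then (1) has a global renormalised solution with $h(u)\in L^\infty(0,T;L^1)$ for all $T$. It satisfies*
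$$
\int_\Omega h(u(t))+\int_s^t\!\!\int_\Omega\big(|Z|^2+\Gamma(u)\big)\le\int_\Omega h(u(s)) \tag{3}
$$
*for $s=0$ and for a.e. $s>0$, and for a.e. $t>s$. If $e\in\mathbb R^I$ and $e\cdot f\equiv0$, then $e\cdot\bar u(t)=e\cdot\bar u_0$ for a.e. $t$.*

**Theorem 2 (weak–strong uniqueness).** *Under the same assumptions, let $u$ be any renormalised solution with $h(u)\in L^\infty(0,T;L^1)$ that satisfies (3) for $s=0$. Let $V$ be a weak solution with the same data that is Lipschitz and strictly positive on $\overline{Q_T}$. Then $u=V$ a.e. in $Q_T$.*

Now consider mass action kinetics
$$
f(v)=\sum_rk_rv^{y_r}(y_r'-y_r),\qquad k_r>0,\quad y_r,y_r'\in(\{0\}\cup[1,\infty))^I.
$$
Let $\mathcal S=\operatorname{span}\{y_r'-y_r\}$. A state $v$ is *complex balanced* if $\sum_{r:y_r=y}k_rv^{y_r}=\sum_{r:y_r'=y}k_rv^{y_r}$ for every $y$.

**Theorem 3 (equilibration).** *Let $m_1,\dots,m_I>0$ be arbitrary and let $u_0\ge0$ have finite entropy. Suppose that $(\bar u_0+\mathcal S)\cap\mathbb R_+^I$ contains a positive complex balanced state $v^*$, and no complex balanced state on $\partial\mathbb R_+^I$. Then (F1)–(F3) hold, and the solution constructed in Theorem 1 satisfies the following outside a null set of times.*

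*(a) $\int_\Omega h(u(t))+\|u(t)-v^*\|_{L^1}^2\to0$ as $t\to\infty$.*

*(b) The convergence is exponential if all $m_i>(d-2)_+/d$.*

*(c) If $d\ge3$ and $u_0\in L^p$ for some $p>d/2$, the convergence is exponential for all $m_i>0$.*

*Statement (c) is false for every $1\le p<d/2$.*

The entropy inequality, the conservation laws and Theorem 3 are claimed for the constructed solution. The preprint of [FFKT] states its corresponding results for every renormalised solution; I neither use nor extend that assertion.

### Method

The proofs in [F15, FFKT] use truncations for which $B$ is bounded uniformly in the truncation level. The obstacle is the weight $p_jr_k=\sqrt{v_jv_k}\sqrt{a_j/a_k}$, which is large where the diffusivities differ.

We ask only for a *lower* bound on $B$. We obtain it from the function $\max_ja_j(v_j)$, whose mixed derivatives are supported where two diffusivities coincide. Doubling the time variable then turns this one-sided bound into strong convergence of truncated gradients. The second step is inspired by time regularisation for scalar equations [L, BM].

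## 2. Almost convex truncations

Let $\mathcal X_\kappa$ be the set of $\xi\in C^2(\mathbb R_+^I)$ such that, for each $j$, $\partial_j\xi(v)=0$ whenever $v_j\notin[\kappa,1/\kappa]$. Let $\mathcal X=\bigcup_{0<\kappa<1}\mathcal X_\kappa$, and let $\mathcal X_c$ consist of its elements with compact support in $\mathbb R_+^I$.

The class $\mathcal X$ is an algebra. For $\xi\in\mathcal X$, the function $\xi$ and the coefficients of $P[\xi],R[\xi],B[\xi]$ are bounded and continuous. The product rule reads
$$
B[\xi\tilde\xi](z,z)=\big(\xi B[\tilde\xi]+\tilde\xi B[\xi]\big)(z,z)+P[\xi]z\cdot R[\tilde\xi]z+P[\tilde\xi]z\cdot R[\xi]z. \tag{4}
$$
If $u$ satisfies (R1) and $\xi\in\mathcal X$, then $\nabla\xi(u)=R[\xi](u)Z$, because $\xi$ is a Lipschitz $C^1$ function of $(v_j^{m_j/2})_j$.

Fix $\phi\in C^\infty(\mathbb R;[0,1])$ with $\phi=1$ on $(-\infty,1]$ and $\phi=0$ on $[2,\infty)$. The logarithmic cutoff $\omega_\varepsilon(s)=\phi(\varepsilon|\log s|)$ belongs to $C_c^\infty(0,\infty)$, equals $1$ for $|\log s|\le1/\varepsilon$, and satisfies $|s\omega_\varepsilon'|\le C\varepsilon$.

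**Lemma 4.** *Given $\kappa\in(0,1)$ and $\Lambda,M,\delta>0$, there are $\chi,G\in\mathcal X_c$ with $0\le\chi\le1$ and $G\ge0$ such that $\chi=1$ and $G=0$ on $[0,M]^I$, and*
$$
B[\chi b+G]\ge\chi B[b]-\delta
$$
*for every $b\in\mathcal X_\kappa$ with $|b|+|Db|\le\Lambda$.*

*Proof.* Let $F=\{j:m_j>2\}$. If $F$ is empty, go to Step 4 with $\chi_1=1$ and $G_1=0$. For $j\in F$ put $\alpha_j=(m_j-2)/(m_j-1)\in(0,1)$. Direct computation gives, with constants $\gamma_j>0$,
$$
a_ja_j''=\alpha_j(a_j')^2,\qquad (r_ja_j')^2=\gamma_ja_j^{\alpha_j}. \tag{5}
$$
Set $L=1+\max_{j\in F}a_j(M)$.

**Step 1: a profile.** We show that for any $A,\varepsilon>0$ there is a nonnegative $q\in C_c^\infty(L,\infty)$ with $q=A$ on $[L+1,L+2]$ and
$$
\alpha_jq(s)+sq'(s)\ge-2\varepsilon s^{-\alpha_j}\qquad(j\in F,\ s>0). \tag{6}
$$
Let $\beta_1<\dots<\beta_l$ be the distinct values of the $\alpha_j$. Solve
$$
\dot y=-\min_i\big(\beta_iy+\varepsilon e^{-\beta_it}\big),\qquad y(t_0)=A,\qquad t_0=1+\log(L+2).
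$$

We claim that $y$ reaches zero. Suppose not, and put $x_k=e^{\beta_kt}y>0$. Assume inductively that $x_i\to0$ for all $i<k$. For such $i$, the $k$-th term of the minimum is $o(e^{-\beta_it})$, so the $i$-th term is not minimal for large $t$. Hence, eventually,
$$
\dot x_k=-\min_{i\ge k}\big((\beta_i-\beta_k)x_k+\varepsilon e^{(\beta_k-\beta_i)t}\big).
$$
For $k<l$ this is at most $-\min\{\varepsilon,(\beta_{k+1}-\beta_k)x_k\}$, so $x_k\to0$. For $k=l$ it equals $-\varepsilon$, which contradicts $x_l>0$.

Extend $y$ by $A$ before $t_0$ and by $0$ after its first zero. It is Lipschitz and satisfies $\dot y+\alpha_jy\ge-\varepsilon e^{-\alpha_jt}$ a.e. Mollifying with a kernel supported in $[-\frac12,\frac12]$ preserves this with $2\varepsilon$ in place of $\varepsilon$. Now substitute $t=\log s$, and multiply by a smooth nondecreasing function that rises from $0$ to $1$ inside $(L,L+1)$. This gives $q$.

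Put $\theta(s)=\int_0^sq$, and choose $L'$ with $\operatorname{supp}q\subset[L,L']$.

**Step 2: the largest diffusivity.** For $0<\eta\le1/6$, let $\mathcal M$ be the convolution of $\max:\mathbb R^F\to\mathbb R$ with a standard mollifier of radius $\eta$. Write $a_j=a_j(v_j)$ and set
$$
N(v)=\mathcal M\big((a_j)_{j\in F}\big).
$$
Let $\pi$ and $S$ be the gradient and Hessian of $\mathcal M$ at this point. Then
$$
|N-\max_Fa_j|\le\eta,\qquad \pi_j\ge0,\qquad \sum_j\pi_j=1,\qquad 0\le S\le C/\eta.
$$
Call $j\in F$ *active* if $|a_j-N|\le3\eta$. If $j$ is not active, then $a_j<\max_Fa_k-2\eta$, so $\mathcal M$ is locally independent of its $j$-th argument. It follows that $\chi_1=\phi(N-L)$ and $\theta(N)$ belong to $\mathcal X$. On $[0,M]^I$ they equal $1$ and $0$ respectively.

We claim that, for suitable $A,\varepsilon,\eta$ and all $z\in\mathbb R^I$ with $|z|=1$,
$$
J:=\big(B[\chi_1b+\theta(N)]-\chi_1B[b]\big)(z,z)\ge-\delta/3. \tag{7}
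$$
Only points with $N\in[L,L']$ matter, since $J=0$ elsewhere. Below, the constants in $O(\eta)$ may depend on $q$, but not on $\eta,v,z,b$.

Set $Y_j=r_j(v_j)a_j'(v_j)z_j$ for active $j$, and $Y_j=0$ otherwise. Let $\Sigma=\sum\pi_jY_j^2$. Then $R[N]z=\sum\pi_jY_j$ and $P[N]z=\sum\pi_ja_jY_j$. Therefore
$$
|R[N]z|\le\Sigma^{1/2},\qquad |P[N]z|\le2N\Sigma^{1/2},\qquad P[N]z=N\,R[N]z+O(\eta). \tag{8}
$$
Put $Y_j'=(a_j-N)Y_j=O(\eta)$. By (5),
$$
B[N](z,z)=N\,S(Y,Y)+S(Y',Y)+\sum_j\alpha_j\pi_jY_j^2.
$$
Since $0\le S\le C/\eta$, the first two terms add up to at least $-S(Y',Y')/(4N)=-O(\eta)$. Thus
$$
B[N](z,z)\ge\sum_j\alpha_j\pi_jY_j^2-O(\eta). \tag{9}
$$
By (4) and the chain rule, with $q$ evaluated at $N$ and $\phi$ at $N-L$,
$$
J=(q+b\phi')B[N](z,z)+(q'+b\phi'')\,P[N]z\,R[N]z+\phi'\big(P[N]z\,R[b]z+P[b]z\,R[N]z\big).
$$

Suppose first that $N\in[L+1,L+2]$, so that $q=A$ and $q'=0$. For $A\ge\Lambda\|\phi'\|_\infty$, (8) and (9) give
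$$
J\ge\big(A\min_j\alpha_j-C_1\big)\Sigma-C_1\Sigma^{1/2}-O(\eta),
$$
with $C_1$ independent of $A,\varepsilon,\eta$. Fix $A$ so large that this is at least $-\delta/6-O(\eta)$.

For the other values of $N$ we have $\phi'=\phi''=0$. Since $q\ge0$, (6) implies $\alpha_jq+N\min\{q',0\}\ge-2\varepsilon N^{-\alpha_j}$. So (8), (9) and (5) give
$$
J\ge\sum_j\pi_jY_j^2\big(\alpha_jq+N\min\{q',0\}\big)-O(\eta)\ge-4\varepsilon\max_j\gamma_j-O(\eta).
$$
Choosing first $\varepsilon$ and then $\eta$ small proves (7).

**Step 3: cutting off the variables in $F$.** For $\rho>L'+1$ let $\zeta=\prod_{j\in F}\phi(a_j/\rho)$, and put
$$
G_1=\theta(N)\zeta=\theta(N)+\theta(L')(\zeta-1)\ge0.
$$
Where $\partial_j\partial_k\zeta\ne0$, both $a_j$ and $a_k$ lie in $[\rho,2\rho]$, and $|\partial_j\partial_k\zeta|\le C/(v_jv_k)$. The corresponding coefficient of $B[\zeta]$ is therefore at most $C/\sqrt{v_jv_k}$ in absolute value. It tends to zero uniformly as $\rho\to\infty$. So for large $\rho$,
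$$
B[\chi_1b+G_1]\ge\chi_1B[b]-2\delta/3.
$$

**Step 4: cutting off the other variables.** Let $\zeta_1=\prod_{j\notin F}\phi(\varepsilon_1\log v_j)$. For $j\notin F$ and $s\ge1$ we have $p_j(s)+r_j(s)\le Cs$. Hence $P[\zeta_1]$, $R[\zeta_1]$ and $B[\zeta_1]$ are $O(\varepsilon_1)$. For $\xi=\chi_1b+G_1$, the quantities $\xi$, $P[\xi]$ and $R[\xi]$ are bounded uniformly in $b$. By (4), $\chi=\zeta_1\chi_1$ and $G=\zeta_1G_1$ have all the required properties when $\varepsilon_1$ is small. ∎

## 3. Approximation and compactness

The Neumann heat semigroup on $\Omega$ satisfies the standard bounds [D]
$$
\|e^{t\Delta}g\|_\infty\le Ct^{-d/(2p)}\|g\|_p\quad(t\le1),\qquad \|e^{t\Delta}g-\bar g\|_\infty\le Ce^{-ct}\|g\|_1\quad(t\ge1). \tag{10}
$$
Set
$$
u_0^n=(1-\tfrac1n)e^{\Delta/n}u_0+\tfrac1nv^*,\qquad f^n(v)=\phi(|v|_\infty/n)f(v).
$$
Then $u_0^n\to u_0$ in $L^1$, and $0<\varepsilon_n\le u_{0,i}^n\le M_n$ for some constants with $M_n\ge2n$. Jensen's inequality gives $h(u_0^n)\le e^{\Delta/n}h(u_0)$. So the $h(u_0^n)$ are equi-integrable, and $\int h(u_0^n)\le\int h(u_0)$. The function $f^n$ is bounded and Lipschitz, with $f_i^n(v)\ge-C_nv_i$.

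Extend $a_i$ by constants outside $[\varepsilon_ne^{-C_nn},M_n]$, and extend $f^n$ by $f^n(v_+)$. Schauder's theorem gives a weak solution
$$
u^n\in L^2(0,n;H^1)\cap H^1(0,n;(H^1)')
$$
of the resulting uniformly parabolic diagonal system with data $u_0^n$. Testing with $(u_i^n-M_n)_+$ and $(\varepsilon_ne^{-C_nt}-u_i^n)_+$ gives $\varepsilon_ne^{-C_nt}\le u_i^n\le M_n$. Hence $u^n$ solves (1) on $Q_n$ with $f^n$ and $u_0^n$.

By the usual chain rule, $u^n$ satisfies (2), with $f^n$ and $u_0^n$, for all $\xi\in C^2((0,\infty)^I)$, all $T\le n$ and all $\varphi\in H^1(Q_T)\cap L^\infty$. Taking $\xi=h$ gives, in the weak Neumann sense,
$$
\partial_th(u^n)-\Delta\Pi(u^n)=-D^n, \tag{11}
$$
where
$$
D^n=|Z^n|^2+\phi(|u^n|_\infty/n)\Gamma(u^n),\qquad \Pi(v)=\sum_i\int_{v_i^*}^{v_i}a_i(s)\log\frac s{v_i^*}\,ds\ge0.
$$
By Gronwall's lemma,
$$
\sup_{t\le T}\int_\Omega h(u^n)+\iint_{Q_T}|Z^n|^2\le C_T, \tag{12}
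$$
with $C_T$ independent of $T$ if $C_0=0$. We also note that $\lambda_L:=\inf_{|v|_\infty>L}\Pi(v)\to\infty$ as $L\to\infty$.

**Lemma 5.** *Let $w=u^n(t)$ satisfy $\int h(w)\le E_0$, and let $c_j$ be a median of $w_j$. There is $K=K(E_0)\ge2\max_j\{1,v_j^*,c_j\}$ such that, for $2\le\beta<2d/(d-2)_+$,*
$$
\|w_j^{m_j/2}-c_j^{m_j/2}\|_\beta+\|w_j^{m_j/2}1_{\{w_j>K\}}\|_\beta\le C\|Z^n(t)\|_2, \tag{13}
$$
$$
\int_\Omega\Pi(w)\le C\Big(\int_\Omega h(w)+\|Z^n(t)\|_2^2\Big). \tag{14}
$$
*The constants do not depend on $n$ or $t$.*

*Proof.* We have $c_j\le2\bar w_j\le C(E_0)$, which allows the choice of $K$. The first term in (13) is bounded by the Sobolev–Poincaré inequality. It controls the second because $c_j\le K/2$.

On $[0,K]$, the $j$-th summand of $\Pi$ is bounded by a multiple of that of $h$. Indeed, both are continuous and vanish only at $v_j^*$, to exactly second order. For $s>K$ the summand is at most $Cs^{m_j+1-2/\beta}$, for any fixed $\beta>2$. Hölder's inequality, (13) and the bound on $\bar w_j$ give (14). ∎

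The next lemma uses the duality method of Pierre and Schmitt (see [P]). Define the entropy tail
$$
\mathcal T_L^n(t)=\int_{\{|u^n(t)|_\infty>L\}}h(u^n(t)).
$$

**Lemma 6.** *For $T\ge1$, $\ \sup_{n\ge T}\frac1T\int_0^T\mathcal T_L^n\to0$ as $L\to\infty$. If $C_0=0$, this holds uniformly in $T\ge1$.*

*Proof.* Put $g=e^{-C_0t}(1+h(u^n))$ and $A=(1+\Pi(u^n))/(1+h(u^n))$, and let $E=\{|u^n|_\infty>L\}\subset Q_T$. By (11), $\partial_tg-\Delta(Ag)\le0$.

The Neumann problem $\partial_t\varphi+A\Delta\varphi=-1_E$, $\varphi(T)=0$, has a solution $\varphi\in H^1(Q_T)$ with
$$
0\le\varphi\le T,\qquad \iint A|\Delta\varphi|^2\le\iint_EA^{-1}.
$$
For smooth $A$, these bounds follow from the maximum principle and from multiplying by $\Delta\varphi$. Our $A$ lies between positive constants depending on $n$, so we may mollify it and pass to a weak limit.

Testing the inequality for $g$ with $\varphi$ gives $\iint_Eg\le\int g(0)\varphi(0)$. Moreover, by (12) and (14),
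$$
\int_\Omega\varphi(0)=|E|+\iint A\Delta\varphi\le|E|+\Big(\iint A\Big)^{1/2}\Big(\iint_EA^{-1}\Big)^{1/2}\le CT\big(L^{-1}+\lambda_L^{-1/2}\big).
$$
Here $C$ depends on $T$ only through $C_T$. Thus $\varphi(0)/T$ takes values in $[0,1]$ and tends to zero in $L^1$, uniformly in $n$. Equi-integrability of $g(0)$ finishes the proof. ∎

**Passing to the limit.** Let $\xi\in\mathcal X_c$. By (2) and (12), $\xi(u^n)$ is bounded in $L^2(0,T;H^1)$, and its time derivative is bounded in $L^1(0,T;(H^k)')$ for large $k$. By the Aubin–Lions–Simon theorem [S], it is relatively compact in $L^2(Q_T)$.

Countably many such $\xi$ separate the points of the one-point compactification of $\mathbb R_+^I$. So a diagonal subsequence of $u^n$ converges a.e. in that compactification. By (12) and Fatou's lemma, the limit $u$ is finite a.e. and $h(u)\in L^\infty(0,T;L^1)$. By (12) and (13), $u$ satisfies (R1) and $Z^n\rightharpoonup Z$ in $L^2(Q_T)$.

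Lemma 6 and Vitali's theorem give $h(u^n)\to h(u)$ and $u^n\to u$ in $L^1(Q_T)$. Along a further subsequence, both converge in $L^1(\Omega)$ at a.e. time. The conservation laws pass to the limit.

Inequality (3) follows from (11), weak lower semicontinuity, and Fatou's lemma applied to
$$
\phi(|u^n|_\infty/n)\Gamma(u^n)+C_0(1+h(u^n))\ge0.
$$
In particular $\Gamma(u)<\infty$ a.e., which is (R3). It remains to prove (R2).

## 4. Strong convergence of truncated gradients

We use the following elementary fact. If $B^n$ are uniformly bounded bilinear forms that converge a.e. to $B$, then
$$
\iint B^n(Z^n,Z^n)-\iint B^n(Z^n-Z,Z^n-Z)\longrightarrow\iint B(Z,Z). \tag{15}
$$
Indeed, after expanding, each remaining term is linear in $Z^n$ or independent of it.

For $K>1$, let
$$
E_K(v)(z,z)=1_{[0,K]^I}(v)\sum_i1_{\{v_i\ge1/K\}}|z_i|^2.
$$

**Proposition 7.** *For all $K$ and $T$, $\ \iint_{Q_T}E_K(u^n)(Z^n-Z,Z^n-Z)\to0$.*

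*Proof.* Fix $\delta>0$.

**Step 1: a comparison function.** We construct a finite sum $H(v,U)=\sum_k\xi_k(v)g_k(U)$, with $\xi_k\in\mathcal X_c$ and $g_k\in\mathcal X$, such that for all $U\in\mathbb R_+^I$,
$$
H\ge0,\qquad H(U,U)=0,\qquad B[H(\cdot,U)]\ge E_K-2\delta. \tag{16}
$$
Choose a nondecreasing function $\ell$ with $\ell'\in C_c^\infty(0,\infty)$ and $\ell=\log$ on $[1/K,K]$. Choose $\omega=\omega_\varepsilon$ with $\omega=1$ on $[1/K,K]$ and $2\|\ell\|_\infty|s\omega'|\le\delta$. Set
$$
b(v,U)=\sum_i\int_{U_i}^{v_i}\big(\ell(s)-\ell(U_i)\big)\omega(s)\,ds\ge0.
$$
This is a finite sum of products of a function of $v$ and a function of $U$, each in $\mathcal X$. The functions $b(\cdot,U)$ satisfy the hypothesis of Lemma 4 with $\kappa$ and $\Lambda$ independent of $U$. The form $B[b(\cdot,U)]$ is diagonal, with entries
$$
v_i\ell'(v_i)\omega(v_i)+\big(\ell(v_i)-\ell(U_i)\big)v_i\omega'(v_i)\ge1_{[1/K,K]}(v_i)-\delta.
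$$

Lemma 4 with $M=K$ gives $\chi_0$ and $G_0$. The function $\xi_0=\chi_0b(\cdot,0)+G_0\in\mathcal X_c$ is nonnegative and satisfies $B[\xi_0]\ge E_K-2\delta$.

Choose $\psi\in\mathcal X_c$ with $0\le\psi\le1$ and $\psi=1$ on $\operatorname{supp}\xi_0$. Apply Lemma 4 again, with $M\ge K$ so large that $\operatorname{supp}\psi\subset[0,M]^I$, to obtain $\chi$ and $G$. Then
$$
H(v,U)=\psi(U)\big(\chi(v)b(v,U)+G(v)\big)+\big(1-\psi(U)\big)\xi_0(v)
$$
satisfies (16). In particular, $H(U,U)=0$ because $b(U,U)=0$, $\psi G=0$ and $(1-\psi)\xi_0=0$.

Since $H(\cdot,U)$ is minimal at $U$, we have $\sum_kg_kD\xi_k=0$ in the interior of $\mathbb R_+^I$, and by continuity everywhere. We record this identity together with its derivative:
$$
\sum_kg_kD\xi_k=0,\qquad \sum_k\Big(g_kB[\xi_k](z,z)+P[\xi_k]z\cdot R[g_k]z\Big)=0. \tag{17}
$$

**Step 2: doubling the time variable.** The function $H$ is bounded and continuous, and vanishes on the diagonal. So there is a nonnegative $U_0\in C^\infty(\overline\Omega)^I$ with $\int H(u_0,U_0)\le\delta$. Set $u(s)=U_0$ for $s<0$, and define
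$$
\varphi_k^\tau(t)=\frac1\tau\int_{t-\tau}^tg_k(u(s))\,ds.
$$
These functions lie in $H^1(Q_T)$, are uniformly bounded, and converge to $g_k(u)$ in $L^2(0,T;H^1)$ as $\tau\to0$.

Use (2) for $u^n$ with $\xi=\xi_k$ and $\varphi=\varphi_k^\tau$, and sum over $k$. We examine the terms as $n\to\infty$ with $\tau$ fixed.

- The term at time $T$ is nonnegative, because $H\ge0$.
- The term at time $0$ converges to $\int H(u_0,U_0)\le\delta$.
- The time-derivative term converges to
$$
\frac1\tau\iint\Big(H\big(u(t),u(t)\big)-H\big(u(t),u(t-\tau)\big)\Big)\le0.
$$
- The form $B^n=\sum_k\varphi_k^\tau B[\xi_k](u^n)$ is an average of the forms $B[H(\cdot,u(s))](u^n)$. Hence $B^n\ge E_K(u^n)-2\delta$, and (15) applies to it.
- The flux and reaction terms converge by weak and dominated convergence, since the $\xi_k$ have compact support.

With $C=1+2\sup_n\|Z^n-Z\|_{L^2(Q_T)}^2$, we obtain
$$
\begin{aligned}
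&\limsup_n\iint E_K(u^n)(Z^n-Z,Z^n-Z)\\
&\quad\le C\delta+\sum_k\iint\Big(\varphi_k^\tau D\xi_k(u)\cdot f(u)-\varphi_k^\tau B[\xi_k](u)(Z,Z)-P[\xi_k](u)Z\cdot\nabla\varphi_k^\tau\Big).
\end{aligned}
$$
As $\tau\to0$, the sum tends to zero, by (17) and $\nabla g_k(u)=R[g_k](u)Z$. Since $C$ does not depend on $\delta$, the proposition follows. ∎

**Proof of Theorem 1.** First let $\xi\in\mathcal X_c$. For large $K$ we have $|B[\xi](z,z)|\le CE_K(z,z)$. By Proposition 7 and (15), the quadratic term in (2) passes to the limit. The other terms converge as above. So $u$ satisfies (2) for $\xi\in\mathcal X_c$.

Now let $\xi$ be admissible. After subtracting a constant, it has compact support. Choose a smooth nondecreasing $\sigma$ with $\sigma=1$ on $[0,1]$ and $\sigma(s)=s$ for $s\ge2$. Put $\sigma_\eta(s)=\eta\sigma(s/\eta)$ and
$$
\xi_\eta(v)=\xi\big(\sigma_\eta(v_1),\dots,\sigma_\eta(v_I)\big)\in\mathcal X_c.
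$$
Where $\sigma_\eta'(s)\ne0$, we have $\sigma_\eta(s)/s\in[\frac12,2]$. Also, $s\sigma_\eta''(s)$ is uniformly bounded and supported in $[\eta,2\eta]$. Hence the coefficients of $B[\xi_\eta]$ are uniformly bounded, and they converge pointwise to those of $B[\xi]$ as $\eta\to0$.

Likewise $\xi_\eta\to\xi$, $P[\xi_\eta]\to P[\xi]$ and $\partial_j\xi_\eta\to1_{\{v_j>0\}}\partial_j\xi$, boundedly and pointwise. By (R3), the indicator does not change the reaction term. Dominated convergence gives (2) for $\xi$. ∎

If $u$ is a bounded renormalised solution, we may take $\xi$ equal to $\sigma_\eta(v_i)$ times a cutoff in $\mathcal X_c$ that is $1$ near the range of $u$. Letting $\eta\to0$ in the same way shows that $u$ is a weak solution.

## 5. Proof of Theorem 2

We follow Fischer's truncated relative entropy method [F17], with Lemma 4 supplying the truncation.

Choose $K$ so that $V$ takes values in $[2/K,K/2]^I$. Below, $U$ ranges over this cube, and $\mathcal C=[1/K,K]^I$. Put
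$$
\Theta(s)=1+\int_1^s\omega_\varepsilon,\qquad b(v,U)=-\sum_i\Theta(v_i)\log\frac{U_i}{v_i^*},\qquad b_0(U)=\sum_i(U_i-v_i^*).
$$
For small $\varepsilon$, we have $\Theta(s)=s$ on $[1/K,K]$ and $B[b(\cdot,U)]\ge-\frac14$. Choose $M\ge K$ such that $h\ge1+2\sup|b|+2\sup|b_0|$ outside $[0,M]^I$. Take $\chi$ and $G$ from Lemma 4 with $\delta=\frac14$, and set
$$
\mathcal H(v,U)=h(v)+\chi(v)b(v,U)+G(v)+b_0(U).
$$
For $v\in\mathcal C$, this is the relative entropy $\sum_i\big(v_i\log(v_i/U_i)-v_i+U_i\big)$.

On $[0,M]^I$, the function $\mathcal H(\cdot,U)$ has Hessian at least $\operatorname{diag}(3/(4v_i))$, and it vanishes at $U$ together with its gradient. Outside $[0,M]^I$ it is at least $(1+h)/2$. Therefore
$$
\mathcal H\ge c|v-U|^2\quad(v\in\mathcal C),\qquad \mathcal H\ge c\big(1+h(v)\big)\quad(v\notin\mathcal C). \tag{18}
$$

Now add the following four relations:

- inequality (3) with $s=0$;
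- identity (2) with $\xi=G$ and $\varphi=1$;
- identity (2) with $\xi=\chi\Theta(v_i)$ and $\varphi=-\log(V_i/v_i^*)$, summed over $i$;
- the identity $\int b_0(V)\big|_0^t=\iint\sum_i\partial_tV_i$.

The time derivatives combine to $\sum_i\partial_{U_i}\mathcal H(u,V)\,\partial_tV_i$. The function $\partial_{U_i}\mathcal H(u,V)=1-\chi(u)\Theta(u_i)/V_i$ belongs to $L^2(0,T;H^1)$, so it can be used to test the equation for $V_i$. We obtain $\int\mathcal H(u,V)(t)\le\iint_{Q_t}\varrho$ for a.e. $t$, with an integrand $\varrho$ that we now estimate.

On $\{u\notin\mathcal C\}$, the bound $B[\chi b+G]\ge-\frac12$, (F3) and the Lipschitz bound on $V$ give
$$
\varrho\le-\tfrac12|Z|^2+C|Z|+C(1+h(u))\le C(1+h(u)).
$$
On $\{u\in\mathcal C\}$, put $l_i=\log(u_i/V_i)$. There $\partial_{v_i}\mathcal H=l_i$ and $\partial_{U_i}\mathcal H=1-e^{l_i}$, so
$$
\begin{aligned}
\varrho=\sum_i\Big[&-u_ia_i(u_i)|\nabla l_i|^2-u_i\big(a_i(u_i)-a_i(V_i)\big)\nabla\log V_i\cdot\nabla l_i\\
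&+\big(f_i(u)-f_i(V)\big)l_i+f_i(V)\big(l_i+1-e^{l_i}\big)\Big]\le C|u-V|^2.
\end{aligned}
$$
By (18), $\varrho\le C\mathcal H(u,V)$. Gronwall's lemma gives $\mathcal H(u,V)=0$, so $u=V$. ∎

## 6. Proof of Theorem 3

Conditions (F1) and (F2) are clear. Put $x=(v_i/v_i^*)_i$ and $\Psi(s,t)=s\log(s/t)-s+t\ge(\sqrt s-\sqrt t)^2$. Complex balance gives [DFT, Proposition 2.1]
$$
\Gamma(v)=\sum_rk_r(v^*)^{y_r}\Psi(x^{y_r},x^{y_r'})\ge c\,\Gamma_0(v),\qquad \Gamma_0(v):=\sum_r\big(x^{y_r/2}-x^{y_r'/2}\big)^2.
$$
So (F3) holds with $C_0=0$.

Let $\mathbb Q$ be the orthogonal projection onto $\mathcal S^\perp$. We need a finite-dimensional inequality of the type used in [FT]:
$$
|v-v^*|^2\le C_K\big(\Gamma_0(v)+|\mathbb Q(v-v^*)|^2\big)\qquad\text{on }[0,K]^I. \tag{19}
$$
At a zero of the right-hand side, $x^{y_r}=x^{y_r'}$ for all $r$. So $v$ is complex balanced and lies in $v^*+\mathcal S$, and it is therefore positive. Then $\log x\perp\mathcal S$, so $(v-v^*)\cdot\log x=0$, which forces $v=v^*$.

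The Hessian of the right-hand side at $v^*$ is positive definite. Indeed, a null vector $z$ satisfies $z\in\mathcal S$ and $(z_i/v_i^*)_i\perp\mathcal S$, so $z=0$. Compactness now proves (19).

We work with $u^n$ for large $n$ and drop the index $n$ from the functionals. All constants are independent of $n$. Put $\mathcal E=\int h(u^n)$ and $\mathcal D=\int D^n$. Then
$$
\mathcal E'=-\mathcal D,\qquad \mathcal E\le E_0:=\int h(u_0),\qquad \mathbb Q\overline{u^n}=\mathbb Qv^*.
$$
Bounds on $\mathcal E$ pass to the limit $u$. They also control $\|u-v^*\|_1^2$, by the Cauchy–Schwarz inequality and $h(v)\ge\sum_i(\sqrt{v_i}-\sqrt{v_i^*})^2$. So it suffices to estimate $\mathcal E$.

**Lemma 8.** *Let $K$ be as in Lemma 5. For all $L\ge K$,*
$$
\mathcal E\le C_L\mathcal D+C_*\mathcal T_L, \tag{20}
$$
*where $C_*$ is independent of $L$.*

*Proof.* Let $w=u^n(t)$, let $\mathbf c=(c_j)$ be its vector of medians, and let $\Omega'=\{|w|_\infty\le K\}$. By (13), $|\Omega\setminus\Omega'|\le C\mathcal D$. Hence $\mathcal T_K\le\mathcal T_L+C_L\mathcal D$, and it suffices to treat $L=K$. Since $\mathcal E\le E_0$, we may assume that $\mathcal D+\mathcal T_K$ is below a small fixed constant. In particular, $|\Omega'|\ge\frac12$.

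Put $X=\int_{\Omega'}|w-\mathbf c|^2$. Outside $\Omega'$ we have $|w-\mathbf c|\le Ch(w)$, so $|\bar w-\mathbf c|\le X^{1/2}+C\mathcal T_K$. Since $\mathbb Q(w-v^*)=\mathbb Q(w-\bar w)$, (19) gives, for $n\ge K$,
$$
\int_{\Omega'}|w-v^*|^2\le C\big(\mathcal D+X+\mathcal T_K^2\big). \tag{21}
$$
A bound of the same form follows for $|\mathbf c-v^*|^2$.

By (13) and the uniform continuity of $s\mapsto s^{2/m_j}$ on bounded sets, $X$ is small when $\mathcal D$ is small. So we may assume $c_j\ge v_j^*/2$. Then $|s-c_j|\le C|s^{m_j/2}-c_j^{m_j/2}|$ on $[0,K]$, and (13) gives $X\le C\mathcal D$. Finally $h(v)\le C|v-v^*|^2$, so (21) yields $\mathcal E\le C(\mathcal D+\mathcal T_K)$. ∎

**Proof of (a).** Since $\mathcal E$ is nonincreasing, averaging (20) over time gives
$$
\mathcal E(T)\le\frac{C_LE_0}{T}+\frac{C_*}{T}\int_0^T\mathcal T_L.
$$
Choose $L$ large by Lemma 6, and then let $T\to\infty$.

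**Proof of (b).** Choose $\beta$ in (13) with $\beta m_j/2>1$ for all $j$. Then $\mathcal T_K\le\min\{E_0,C\mathcal D^{\beta/2}\}\le C\mathcal D$. By (20), $\mathcal E\le C\mathcal D$, which gives exponential decay.

**Proof of (c).** We add to the entropy an $H^{-1}$-type norm of the entropy density, as in duality estimates [P, LP]. Define
$$
\mathcal Kg=\int_0^\infty\big(e^{t\Delta}g-\bar g\big)\,dt+C_1\bar g.
$$
By (10), this symmetric operator preserves positivity if $C_1$ is large, and it maps $L^{\tilde p}$ to $L^\infty$ for $\tilde p>d/2$. It satisfies $-\Delta\mathcal Kg=g-\bar g$ with Neumann conditions.

Write $h$ and $\Pi$ for $h(u^n)$ and $\Pi(u^n)$, and put
$$
W=\mathcal Kh\ge0,\qquad \mathcal F=\tfrac12\int_\Omega hW.
$$
Since $h(u_0)\in L^{\tilde p}$ for $d/2<\tilde p<p$, we have $\|W(0)\|_\infty\le C$. Testing (11) with $\mathcal Kg$, for arbitrary bounded $g\ge0$, gives
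$$
W(t)-W(s)\le\int_s^t(\bar\Pi-\Pi)\qquad\text{a.e. in }\Omega. \tag{22}
$$
By symmetry, $\mathcal F(t)-\mathcal F(s)=\frac12\int(h(t)+h(s))(W(t)-W(s))$. Insert (22) and sum over finer and finer partitions, using $h,\Pi\in C([0,n];L^2)$. This gives
$$
\mathcal F(t)-\mathcal F(s)\le\int_s^t\Big(\mathcal E\,\bar\Pi-\int_\Omega h\Pi\Big).
$$
By (14), $\mathcal E\bar\Pi\le C_2(\mathcal E+\mathcal D)$. By (20),
$$
\int_\Omega h\Pi\ge\lambda_L\mathcal T_L\ge\frac{\lambda_L}{C_*}\big(\mathcal E-C_L\mathcal D\big).
$$
Fix $L$ with $\lambda_L\ge C_*(C_2+1)$. For large $C_3$, the functional $\mathcal L=\mathcal F+C_3\mathcal E$ then satisfies
$$
\mathcal L(t)+\int_s^t\mathcal E\le\mathcal L(s). \tag{23}
$$
Hence $\int_0^n\mathcal E\le C$, and (14) gives $\int_0^n\bar\Pi\le C$. By (22), $W\le C$ at all times. Therefore $C_3\mathcal E\le\mathcal L\le C\mathcal E$, and (23) gives exponential decay.

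**Failure for $p<d/2$.** Take $I=1$ and $f=0$, so that $v^*=\bar u_0$, and assume $0\in\Omega$. Choose $m\in(0,1)$ and $\alpha$ with $2/(1-m)<\alpha<d/p$. Then $u_0=|x|^{-\alpha}$ lies in $L^p$ and has finite entropy.

We use the local mass estimate of Herrero and Pierre [HP]. For small $\rho$ and an integer $k\ge2/(1-m)$, let $y(t)=\int u^n\phi(|x|/\rho)^k$. The equation and Hölder's inequality give $|y'|\le C\rho^{d(1-m)-2}y^m$. Integrating and letting $n\to\infty$, we get
$$
\Big(\int_{\{|x|<2\rho\}}u(t)\Big)^{1-m}\ge c\rho^{(d-\alpha)(1-m)}-Ct\rho^{d(1-m)-2}.
$$
Take $\rho^{\alpha(1-m)-2}=c'/t$ with $c'$ small. For large $t$ this yields
$$
\|u(t)-v^*\|_1\ge c\rho^{d-\alpha}-C\rho^d\ge c\,t^{-(d-\alpha)/(\alpha(1-m)-2)}.
$$
So the convergence is not exponential. ∎
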